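\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim~\theclaim]}{\end{proof}}
\newcommand{\EDS}{\textnormal{\textsc{Edge Dominating Set}}}
\newcommand{\ThreePartition}{\textnormal{\textsc{3-Partition}}}
\newcommand{\XThreeC}{\textnormal{\textsc{Exact Cover by 3-Sets}}}
\title{\bfseries Edge Dominating Set is NP-complete on Rooted Directed Path Graphs and Polynomial on Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that \EDS{} is NP-complete on $P_8$-free rooted directed path graphs.
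This strengthens both of Hanaka's recent hardness results, for $P_8$-free chordal graphs and for $P_{12}$-free strongly chordal graphs [arXiv:2611.37170].
The result is sharp in two directions: we give polynomial-time algorithms for $P_7$-free chordal graphs and for interval graphs.
We also prove NP-completeness on $P_5$-free graphs, which completes the answer to a question of Milani\v{c} [Indian J. Discret. Math., 8(1):43--46, 2022].
\end{abstract}

\section{Introduction}\label{sec:intro}

A set of edges of a graph $G$ is an \emph{edge dominating set} if its endpoints meet every edge of $G$.
The input of \EDS{} is a graph $G$ and an integer $k$, and the task is to decide whether at most $k$ edges can form such a set.
Yannakakis and Gavril~\cite{YG80} show that the problem is NP-complete, even on subcubic bipartite graphs.
They also show that the optimum is always attained by a maximal matching, so the problem is equivalent to \textsc{Minimum Maximal Matching}.

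A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$, and \emph{chordal} if all of its induced cycles are triangles.
We write $P_t$ for the $t$-vertex path.
Several subclasses of chordal graphs admit polynomial-time algorithms for \EDS{}.
They include block graphs~\cite{HC95}, split graphs~\cite{S95}, and claw-free chordal graphs, and therefore proper interval graphs~\cite{HK93}.
The case of all chordal graphs, raised by Horton and Kilakos~\cite{HK93} and by Manlove~\cite{Manlove}, was settled only recently.
Hanaka~\cite{Hanaka} proves NP-completeness on $P_8$-free chordal graphs and on $P_{12}$-free strongly chordal graphs, and leaves $P_t$-free chordal graphs open for $t\in\{5,6,7\}$.
As far as we know, the two classical subclasses at the bottom of the chain
\begin{equation}\label{eq:chain}
 \text{interval}\ \subset\ \text{rooted directed path}\ \subset\ \text{strongly chordal}\ \subset\ \text{chordal}
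\end{equation}
have also remained open.

Without chordality, the problem is polynomial-time solvable on $P_4$-free graphs, since they have bounded clique-width~\cite{EGW01,KR03}.
Milani\v{c}~\cite[Problem~2.1]{Milanic22} asks for its complexity on $P_t$-free graphs with $t\ge5$.
The best answer so far is Hanaka's hardness result for $t\ge8$; see also the overview in~\cite{DKM26}.

\subsection{Our contribution}

We settle all of the cases above.
Our main hardness result is that \EDS{} is NP-complete on $P_8$-free rooted directed path graphs (Theorem~\ref{thm:rdp}).
By~\eqref{eq:chain}, it implies both results of~\cite{Hanaka}, and for strongly chordal graphs it replaces $P_{12}$ by $P_8$.
Unless $\mathrm{P}=\mathrm{NP}$, neither of its two restrictions can be tightened by one more step.
The problem is polynomial-time solvable on $P_7$-free chordal graphs (Theorem~\ref{thm:p7}), and it is solvable in $O(n^7)$ time on $n$-vertex interval graphs (Theorem~\ref{thm:interval}).
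Outside chordal graphs, we prove NP-completeness on graphs that are both $P_5$-free and $2P_4$-free (Theorem~\ref{thm:p5}).
Together with the known algorithm for $P_4$-free graphs, this gives the following classification.

\begin{center}
\begin{tabular}{lcc}
\hline
$P_t$-free graphs in the class & Polynomial & NP-complete\\
\hline
all graphs & $t\le4$ & $t\ge5$\\
chordal, strongly chordal, or rooted directed path graphs & $t\le7$ & $t\ge8$\\
interval graphs & all $t$ & ---\\
\hline
\end{tabular}
\end{center}

Our methods also apply to $H$-free graphs for a general fixed $H$.
The problem is NP-complete unless $H$ is an induced subgraph of $P_4+sP_3$ for some $s$ (Corollary~\ref{cor:hfree}), and it is polynomial-time solvable on $sP_3$-free graphs for every fixed $s$ (Corollary~\ref{cor:sp3}).
The only graphs $H$ that we leave unclassified are the disjoint unions of $P_4$ with one or more paths of order at most three.

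\subsection{Related work}

Our reductions build on those of Hanaka~\cite{Hanaka}.
The seven-vertex path gadget, the encoding of \ThreePartition{} by nested neighborhoods, and the way of bounding induced paths through a clique all come from that paper.
The clique with pendant leaves used there appears earlier in the work of Dean et~al.~\cite{Dean}.
In Section~\ref{sec:rdp}, we move the nested neighborhoods from the gadgets to separate vertices, so that all vertices of a gadget have the same neighbors outside it.
In Section~\ref{sec:p5}, we keep the frame of Hanaka's chordal reduction and supply a new gadget with no induced $P_4$.

The algorithm for interval graphs combines two known ideas.
One is the earliest-right-endpoint rule for matchings in interval graphs~\cite{MJ89}.
The other is to split an instance at the time at which the job with the latest deadline is served.
This technique is used by Baptiste~\cite{Baptiste} for scheduling with few idle periods and by Even et~al.~\cite{Even} for capacitated interval stabbing.
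In Section~\ref{sec:p7}, we represent each clique of a $P_3$-free subgraph by one vertex of a matching instance, as is done for list coloring in~\cite{CHS24,GLMN}.

Dallard, Krbezlija, and Milani\v{c}~\cite{DKM26} classify \textsc{Distance-$k$ Edge Dominating Set} on $H$-free graphs for every $H$ and every $k\ge1$.
\EDS{} is the case $k=0$, which their dichotomy does not cover.
They note that it is polynomial-time solvable on $sP_2$-free graphs, and Corollary~\ref{cor:sp3} extends this fact.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
We let $[r]=\{1,\ldots,r\}$, and $N[v]$ is the closed neighborhood of a vertex $v$.
We write $G+H$ for a disjoint union and $sH$ for the disjoint union of $s$ copies of $H$.

A \emph{rooted directed path graph} is the intersection graph of a family of paths in a rooted tree, each leading from a node to one of its descendants or consisting of a single node.
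An \emph{interval graph} is the intersection graph of a family of intervals of the real line.
Strongly chordal graphs~\cite{Farber83} enter only through the standard inclusions~\eqref{eq:chain}; see~\cite{BLS99}.

For a matching $M$, let $V(M)$ be the set of vertices that it \emph{covers}.
All other vertices are \emph{exposed}, and the two ends of an edge of $M$ are \emph{mates}.
A matching is maximal if and only if its exposed vertices are independent, that is, $V(M)$ is a vertex cover.
In particular, a maximal matching covers the neighbor of every leaf.
Let $\gamma'(G)$ be the minimum size of a maximal matching of $G$.
By~\cite{YG80}, \EDS{} asks whether $\gamma'(G)\le k$.
Membership in NP is clear, so our NP-completeness proofs only address hardness.

Both reductions use gadgets of the following kind.
A graph $F$ is a \emph{$\tau$-switch} if it has a vertex cover $C$ of size $\tau$ such that:
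\begin{enumerate}
\item[(S1)] every other vertex cover of $F$ has at least $\tau+1$ vertices;
\item[(S2)] a maximum matching of $F[C]$ leaves exactly three vertices of $C$ exposed;
\item[(S3)] some maximal matching of $F$ covers exactly $\tau+1$ vertices.
\end{enumerate}
To \emph{attach} $F$ to a set $D$ of three vertices is to add a new copy of $F$ and join all of its vertices to all of $D$.
We use two matchings on an attached switch.
The \emph{loose pattern} is the matching in~(S3).
The \emph{tight pattern} consists of the matching in~(S2) and three edges that match the rest of $C$ to $D$.
They have $(\tau+1)/2$ and $(\tau+3)/2$ edges, respectively, and each of them covers a vertex cover of $F$.

\begin{lemma}\label{lem:switch}
Let $F$ be a $\tau$-switch in a graph $G$, attached to $D$ and having no other outside neighbors.
A maximal matching $M$ of $G$ covers at least $\tau$ vertices of $F$.
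If it covers exactly $\tau$, then all three vertices of $D$ have their mates in $F$.
\end{lemma}
\begin{proof}
The set $V(M)\cap V(F)$ is a vertex cover of $F$.
By~(S1), it has at least $\tau$ vertices, and in the case of equality it is $C$.
In that case, (S2) shows that at least three vertices of $C$ have mates outside $F$.
These mates are the three vertices of $D$.
\end{proof}

We call $F$ \emph{tight} for $M$ if $M$ covers exactly $\tau$ of its vertices.

We also need an observation on induced paths, used in~\cite{Hanaka}.
Suppose that an induced path $Q$ meets a clique $K$.
Then $Q$ has either one vertex or two consecutive vertices in $K$.
The rest of $Q$ forms at most two subpaths, its \emph{arms}, and each arm lies in one component of $G-K$.
If all vertices of that component have the same neighbors in $K$, then the arm is a single vertex, as otherwise $Q$ would have a chord.

\section{NP-completeness on rooted directed path graphs}\label{sec:rdp}

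The gadget in this section is the path $P_7=z_1\cdots z_7$, which is a $3$-switch with $C=\{z_2,z_4,z_6\}$.
Indeed, a vertex cover of size at most three contains exactly one end of each of $z_1z_2$, $z_3z_4$, $z_5z_6$, and avoids $z_7$.
This forces $z_6$, then $z_4$, and then $z_2$, which proves~(S1).
The set $C$ is independent, which gives~(S2), and the matching $\{z_2z_3,z_5z_6\}$ gives~(S3).

\begin{theorem}\label{thm:rdp}
\EDS{} is NP-complete on $P_8$-free rooted directed path graphs.
\end{theorem}

\begin{proof}
We reduce from the NP-complete problem \ThreePartition{}~\cite{GJ79}.
We are given positive integers $a_1\ge\cdots\ge a_{3n}$ with sum $nB$, and we must decide whether $[3n]$ splits into $n$ triples of weight $B$, where the \emph{weight} of a set $T$ is $\sum_{i\in T}a_i$.
List all triples of weight $B$ as $T_1,\ldots,T_m$, and build a graph $G$ in four steps.
\begin{enumerate}
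\item Take an independent set $X=\{x_1,\ldots,x_{3n}\}$, and give each $x_h$ a leaf $y_h$.
\item For $j\in[m]$, take a set $U_j=\{u_{j,i}:i\in T_j\}$ of three new vertices. Make $U=U_1\cup\cdots\cup U_m$ a clique.
\item Join $u_{j,i}$ to $x_h$ exactly when $h\le i$.
\item For $j\in[m]$, attach a path $F_j=z_{j,1}\cdots z_{j,7}$ to $U_j$.
\end{enumerate}
The graph has $6n+10m=O(n^3)$ vertices and is computable in polynomial time.

\begin{claim}
$G$ is a $P_8$-free rooted directed path graph.
\end{claim}
\begin{claimproof}
Start with a path $c_{3n}c_{3n-1}\cdots c_1$ rooted at $c_{3n}$.
Give every $c_h$ a new child $d_h$.
For each $j\in[m]$, hang a new path $b_{j,0}b_{j,1}\cdots b_{j,7}$ from the tree by making $b_{j,0}$ a child of $c_1$.
Assign downward paths to the vertices of $G$ as follows:
\[
 y_h\mapsto d_h,\qquad
 x_h\mapsto c_hd_h,\qquad
 z_{j,r}\mapsto b_{j,r-1}b_{j,r},\qquad
 u_{j,i}\mapsto c_i\cdots c_1\,b_{j,0}\cdots b_{j,7}.
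\]
The paths of all vertices of $U$ share the node $c_1$.
The path of $u_{j,i}$ meets that of $x_h$ exactly when $h\le i$, and meets that of $z_{j',r}$ exactly when $j'=j$.
The only other intersecting pairs are $x_h,y_h$ and $z_{j,r},z_{j,r+1}$.
So the intersection graph is $G$.

The components of $G-U$ are the paths $F_j$ and the edges $x_hy_h$.
An induced path that misses $U$ therefore has at most seven vertices.
For an induced path that meets the clique $U$, an arm inside some $F_j$ has one vertex and any other arm has at most two.
Such a path has at most six vertices.
\end{claimproof}

\begin{claim}
The required partition exists if and only if $\gamma'(G)\le3m+2n$.
\end{claim}
\begin{claimproof}
Let $\{T_j:j\in J\}$ be a partition of $[3n]$.
For $j\in J$, take the loose pattern on $F_j$ and the three edges $u_{j,i}x_i$ with $i\in T_j$.
For $j\notin J$, take the tight pattern on $F_j$.
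The resulting matching covers $U$, $X$, and a vertex cover of every $F_j$, so it is maximal.
Its size is $5n+3(m-n)=3m+2n$.

For the converse, let $M$ be a maximal matching with $|M|\le3m+2n$.
Let $J$ be the set of indices $j$ for which $F_j$ is not tight, and let $\ell$ be the number of covered leaves $y_h$.
If $j\notin J$, then $M$ covers six vertices of $U_j\cup V(F_j)$ by Lemma~\ref{lem:switch}.
If $j\in J$, then it covers at least seven of them.
Indeed, either it covers all of $U_j$ and at least four vertices of $F_j$, or some vertex of $U_j$ is exposed and all seven vertices of $F_j$ are covered.
All of $X$ is covered as well, so
\[
 6m+4n\ \ge\ |V(M)|\ \ge\ 6m+|J|+3n+\ell,
 \qquad\text{that is,}\qquad |J|+\ell\le n.
\]
Exactly $3n-\ell$ vertices of $X$ have their mates in $U$.
By Lemma~\ref{lem:switch}, these mates lie in $\bigcup_{j\in J}U_j$.
Hence $3n-\ell\le3|J|\le3n-3\ell$, which yields $\ell=0$ and $|J|=n$.
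So $M$ matches $X$ bijectively to $\bigcup_{j\in J}U_j$.

For $j\in J$, let $T'_j$ be the set of indices $h$ such that the mate of $x_h$ lies in $U_j$.
These $n$ triples partition $[3n]$.
If $x_h$ is the mate of $u_{j,i}$, then $h\le i$, and so $a_h\ge a_i$.
Thus $T'_j$ weighs at least as much as $T_j$, namely $B$.
The total weight is $nB$, so every $T'_j$ has weight exactly $B$.
\end{claimproof}

The two claims prove the theorem.
\end{proof}

\section{NP-completeness on \texorpdfstring{$P_5$}{P5}-free graphs}\label{sec:p5}

To shorten the induced paths further, we need a switch with no induced $P_4$.
Let $F^*$ be obtained from $A=K_1+2K_3$ and an independent set $Z$ of four new vertices by adding all edges between $A$ and $Z$.
The complement of $P_4$ is connected, so an induced $P_4$ of $F^*$ would lie within $A$ or within $Z$.
Hence $F^*$ is $P_4$-free.

The graph $F^*$ is a $7$-switch with $C=V(A)$.
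Every independent set lies within $A$ or within $Z$, and those within $A$ have at most three vertices.
So $Z$ is the only independent set with four or more vertices, and taking complements gives~(S1).
A maximum matching of $A$ exposes one vertex in each of its three components, which is~(S2).
For~(S3), choose two vertices from each triangle of $A$ and match these four vertices to $Z$.
This covers eight vertices and exposes one vertex from each component of $A$.

\begin{theorem}\label{thm:p5}
\EDS{} is NP-complete on graphs that are both $P_5$-free and $2P_4$-free.
\end{theorem}

\begin{proof}
We reduce from the NP-complete problem \XThreeC{}~\cite{GJ79}.
Here we are given triples $S_1,\ldots,S_m$ in a set $X$ of size $3n$, and we must decide whether $n$ of them are pairwise disjoint.
To obtain $G$, turn $X$ into a clique, give each of its vertices a leaf, and attach a copy $F_j$ of $F^*$ to each $S_j$.

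Each component of $G-X$ is $P_4$-free, and all of its vertices have the same neighbors in $X$.
So an induced path $Q$ with at least four vertices meets $X$, and each of its arms is a single vertex.
It follows that $Q$ has exactly four vertices, two of them in $X$.
Thus $G$ is $P_5$-free.
It is also $2P_4$-free, because every induced $P_4$ meets the clique $X$.

We claim that $n$ disjoint triples exist if and only if $\gamma'(G)\le4m+n$.
Given such triples, use the tight pattern on their switches and the loose pattern on all the others.
This matching covers $X$ and a vertex cover of each $F_j$, so it is maximal.
It has $5n+4(m-n)=4m+n$ edges.

Conversely, let $M$ be a maximal matching with $|M|\le4m+n$, and let $p$ be the number of tight switches.
The matching covers all of $X$, seven vertices of each tight switch, and at least eight vertices of each other switch.
Therefore $8m+2n\ge|V(M)|\ge3n+8m-p$, and so $p\ge n$.
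By Lemma~\ref{lem:switch}, if $F_j$ is tight, then every vertex of $S_j$ has its mate in $F_j$.
The triples of the tight switches are thus pairwise disjoint.
\end{proof}

\begin{corollary}\label{cor:hfree}
If a graph $H$ is not an induced subgraph of $P_4+sP_3$ for any $s$, then \EDS{} is NP-complete on $H$-free graphs.
\end{corollary}
\begin{proof}
The problem is NP-complete on graphs of girth at least $g$ for every fixed $g$ (see~\cite[Lemma~19]{JRS26}), and on claw-free graphs~\cite{HK93}.
This handles the cases in which $H$ contains a cycle or an induced claw.
Otherwise $H$ is a disjoint union of paths.
By the hypothesis, it contains an induced $P_5$ or $2P_4$, and Theorem~\ref{thm:p5} applies.
\end{proof}

\section{A polynomial-time algorithm on \texorpdfstring{$P_7$}{P7}-free chordal graphs}\label{sec:p7}

In this section, we confine the exposed vertices to a set that induces a $P_3$-free graph, that is, a disjoint union of cliques.
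The problem then reduces to weighted matching.

\begin{lemma}\label{lem:cluster}
Let $G$ be a graph and let $R\subseteq V(G)$ be such that $G[R]$ is $P_3$-free.
In polynomial time, one can find a smallest maximal matching of $G$ among those whose exposed vertices all lie in $R$, or report that there is none.
\end{lemma}
\begin{proof}
Let $n=|V(G)|$.
Form $G^+$ by adding, for each component of $G[R]$, a new vertex adjacent exactly to the vertices of that component.
A subset of $R$ is independent if and only if it has at most one vertex in each component.
So the maximal matchings $M$ in question correspond bijectively to the matchings $M^+$ of $G^+$ that cover $V(G)$, by matching each exposed vertex to the new vertex of its component.
We have $|M^+|=|M|+(n-2|M|)=n-|M|$, so we need a largest such $M^+$.

Give each edge $e$ of $G^+$ the weight $(n+1)\,|e\cap V(G)|+1$.
A matching of $G^+$ has at most $n$ edges.
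Hence a maximum-weight matching covers as many vertices of $G$ as possible, and has the largest size subject to this.
It can be computed in polynomial time~\cite{Edmonds}.
\end{proof}

\begin{theorem}\label{thm:p7}
\EDS{} is solvable in polynomial time on $P_7$-free chordal graphs.
\end{theorem}

\begin{proof}
Let $G$ be a $P_7$-free chordal graph, and let $R$ be the set of vertices $v$ for which no vertex $u$ satisfies $N[u]\subsetneq N[v]$.
This set is computable in polynomial time.
By Lemma~\ref{lem:cluster}, the following two claims suffice.

\begin{claim}
Some minimum maximal matching of $G$ exposes only vertices of $R$.
\end{claim}
\begin{claimproof}
Choose a minimum maximal matching whose set $I$ of exposed vertices has the least degree sum.
Suppose that $v\in I$ and $N[u]\subsetneq N[v]$.
Then $u$ is a neighbor of $v$, so it has a mate $w\ne v$, and $w\in N[u]\subseteq N[v]$.
Replace the edge $uw$ by $vw$.
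The exposed set becomes $(I\setminus\{v\})\cup\{u\}$, which is independent because $N[u]\cap I\subseteq N[v]\cap I=\{v\}$.
Its degree sum is smaller, a contradiction.
\end{claimproof}

\begin{claim}
$G[R]$ is $P_3$-free.
\end{claim}
\begin{claimproof}
Let $v\in R$ and let $u$ be a neighbor of $v$.
If $v$ has a neighbor outside $N[u]$, then $u$ has a neighbor outside $N[v]$, since otherwise $N[u]\subsetneq N[v]$.

Suppose that $xyz$ is an induced path in $G[R]$.
The observation with $(v,u)=(y,x)$ gives a neighbor $a$ of $x$ outside $N[y]$.
With $(v,u)=(x,a)$, it then gives a neighbor $a'$ of $a$ outside $N[x]$.
By symmetry, $z$ has a neighbor $b\notin N[y]$, and $b$ has a neighbor $b'\notin N[z]$.
In the walk $(w_1,\ldots,w_7)=(a',a,x,y,z,b,b')$, the vertices $w_i$ and $w_{i+2}$ are distinct and nonadjacent for every $i\in[5]$.

This walk is not an induced $P_7$, so there are indices with $j-i\ge2$ such that $w_i$ and $w_j$ are equal or adjacent.
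Choose them with $j-i$ minimum, and note that $j-i\ge3$.
If $w_i=w_j$, then $w_{i+1}$ is adjacent to $w_j$, contrary to this choice.
So $w_i$ and $w_j$ are adjacent, and by minimality $w_i\cdots w_j$ is an induced cycle with at least four vertices.
This contradicts chordality.
\end{claimproof}
\end{proof}

Lemma~\ref{lem:cluster} also has a consequence for graphs that need not be chordal.

\begin{corollary}\label{cor:sp3}
For every fixed $s$, \EDS{} is solvable in polynomial time on $sP_3$-free graphs.
\end{corollary}
\begin{proof}
For an $n$-vertex $sP_3$-free graph, one can compute in $n^{O(s)}$ time a family of vertex sets, each inducing a $P_3$-free graph, such that every independent set is contained in one of them.
This is due to Lozin and Mosca~\cite{LM12} for $s=2$ and to Lozin~\cite{Lozin17} in general; a full proof appears in~\cite[Section~3]{GLMN}.
Apply Lemma~\ref{lem:cluster} to each member of the family and return the smallest matching found.
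\end{proof}

\section{A polynomial-time algorithm on interval graphs}\label{sec:interval}

A left-to-right sweep would have to remember which intervals are still waiting for a mate, and there can be exponentially many such sets.
We instead remove the interval that ends last.
In a suitable optimal matching, the right endpoint of its mate splits the remaining intervals into two groups with no matching edge between them.

\begin{theorem}\label{thm:interval}
\EDS{} is solvable in $O(n^7)$ time on interval graphs with $n$ vertices.
\end{theorem}

\begin{proof}
Compute an interval representation of the input graph $G$~\cite{BL76}.
We may assume that $V(G)=[n]$, that vertex $v$ has the interval $[l_v,r_v]$, that the $2n$ endpoints are the distinct integers $1,\ldots,2n$, and that $r_1<\cdots<r_n$.
Two distinct vertices $u,v$ are adjacent if and only if $l_u<r_v$ and $l_v<r_u$.

Call a matching $M$ \emph{sorted} if it has the following property.
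\begin{equation}\label{eq:sorted}
 \text{If $uv\in M$, $w\in V(M)$, $u<w<v$, and $l_w<r_u$, then the mate of $w$ is smaller than $u$.}
\end{equation}

\begin{claim}\label{claim:sorted}
$G$ has a sorted minimum maximal matching.
\end{claim}
\begin{claimproof}
Let $C$ be the set covered by a minimum maximal matching.
Every perfect matching of $G[C]$ is again a minimum maximal matching of $G$.
Choose the one, $M$, for which the list of mates of the vertices of $C$, taken in increasing order of the vertices, is lexicographically least.

Suppose that $u,v,w$ violate~\eqref{eq:sorted}, and let $w'$ be the mate of $w$.
Then $w'\notin\{u,v\}$ and $w'>u$.
The vertices $u$ and $w$ are adjacent because $l_w<r_u<r_w$.
The vertices $v$ and $w'$ are adjacent because $l_v<r_u<r_{w'}$ and $l_{w'}<r_w<r_v$.
Replace $uv$ and $ww'$ by $uw$ and $vw'$.
All vertices smaller than $u$ keep their mates, while the mate of $u$ drops from $v$ to $w$.
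This contradicts the choice of $M$.
\end{claimproof}

We now describe the dynamic program.
A \emph{state} is a tuple $(k,s,t,p,q)$ of integers with $0\le k\le n$, $0\le s<t\le2n+1$, and $0\le p\le q\le2n$.
Its vertex set is
\[
 W(k,s,t)=\{v\in[k]: s<l_v<t \text{ and } r_v\ne t\}.
\]
A \emph{solution} of the state is a matching of $G[W(k,s,t)]$ such that the intervals of the exposed vertices of $W(k,s,t)$ are pairwise disjoint and contained in $(p,q]$.
The solutions of $\sigma_0=(n,0,2n+1,0,2n)$ are exactly the maximal matchings of $G$.

Suppose that $k\in W(k,s,t)$.
A neighbor $u\in W(k,s,t)$ of $k$ is a \emph{splitter} if $r_u<t$ and no vertex of $W(k-1,s,r_u)$ has right endpoint $t$.
For a splitter $u$, we have $s<r_u<t$ and the partition
\begin{equation}\label{eq:split}
 W(k,s,t)=\{u,k\}\ \sqcup\ W(k-1,s,r_u)\ \sqcup\ W(k-1,r_u,t).
\end{equation}
Indeed, the three parts are disjoint, and the definition of a splitter ensures that they lie in $W(k,s,t)$.
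Every vertex $v\in W(k,s,t)\setminus\{u,k\}$ belongs to the second part if $l_v<r_u$ and to the third part if $l_v>r_u$.

Define a function $f$ on the states by recursion on $k$.
Set $f(0,s,t,p,q)=0$.
If $k\ge1$ and $k\notin W(k,s,t)$, set $f(k,s,t,p,q)=f(k-1,s,t,p,q)$.
If $k\in W(k,s,t)$, let $f(k,s,t,p,q)$ be the minimum of the following values, or $\infty$ if there are none:
\begin{enumerate}
\item[(a)] $f(k-1,s,t,p,l_k)$, provided that $p<l_k$ and $r_k\le q$;
\item[(b)] $1+f(k-1,s,r_u,p,y)+f(k-1,r_u,t,y,q)$, for each splitter $u$ and each integer $y$ with $p\le y\le q$.
\end{enumerate}

\begin{claim}\label{claim:sound}
If $f(\sigma)$ is finite, then the state $\sigma$ has a solution of size $f(\sigma)$.
\end{claim}
\begin{claimproof}
We use induction on $k$.
The cases $k=0$ and $k\notin W(k,s,t)$ are immediate.
If the minimum is attained in~(a), take a solution of the smaller state and leave $k$ exposed.
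The other exposed intervals lie in $(p,l_k]$, and hence end before $l_k$, since all endpoints are distinct.
If the minimum is attained in~(b), take solutions of the two smaller states and add the edge $uk$.
By~\eqref{eq:split}, this is a matching of $G[W(k,s,t)]$.
The exposed intervals of the two solutions lie in the disjoint ranges $(p,y]$ and $(y,q]$, so we obtain a solution.
\end{claimproof}

\begin{claim}\label{claim:complete}
$f(\sigma_0)\le\gamma'(G)$.
\end{claim}
\begin{claimproof}
Fix a matching $M$ as in Claim~\ref{claim:sorted}.
In this proof, ``exposed'' and ``mate'' refer to $M$.
Call a state $(k,s,t,p,q)$ with vertex set $W$ \emph{good} if:
\begin{enumerate}
\item[(i)] no edge of $M$ has exactly one end in $W$;
\item[(ii)] the interval of every exposed vertex of $W$ lies in $(p,q]$;
\item[(iii)] either $t=2n+1$, or $t=r_e$ for an edge $ee'\in M$ with $e<e'$ and $k<e'$.
\end{enumerate}
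We prove by induction on $k$ that the value of $f$ at a good state is at most the number of edges of $M$ inside $W$.
This suffices, because $\sigma_0$ is good.

The case $k=0$ is trivial.
If $k\ge1$ and $k\notin W$, then $(k-1,s,t,p,q)$ is good and has the same vertex set and value.
Next suppose that $k\in W$ is exposed.
By~(ii), option~(a) is available.
Every other exposed interval of $W$ ends before $r_k$ and is disjoint from $[l_k,r_k]$, so it ends before $l_k$.
Thus $(k-1,s,t,p,l_k)$ is good, and the bound follows.

Finally, suppose that $k\in W$ has a mate $u$.
By~(i), we have $u\in W$, and so $u<k$.
We first show that $u$ is a splitter.
This is clear if $t=2n+1$, so let $t=r_e$ and $ee'\in M$ be as in~(iii).
Since $u\in W$, we know that $l_u<r_e$ and $u\ne e$.
If $u>e$, then $e<u<k<e'$, and~\eqref{eq:sorted} for the edge $ee'$ and the vertex $u$ gives $k<e$, which is false.
Hence $u<e$, that is, $r_u<t$.
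If $e\in W(k-1,s,r_u)$, then $u<e<k$ and $l_e<r_u$.
Now~\eqref{eq:sorted} for the edge $uk$ and the vertex $e$ gives $e'<u$, which is also false.
So $u$ is a splitter.

Let $W_1=W(k-1,s,r_u)$ and $W_2=W(k-1,r_u,t)$.
Suppose that $M$ has an edge $ab$ with $a\in W_1$ and $b\in W_2$.
Then $l_a<r_u<l_b<r_a$, and so $u<a<k$.
By~\eqref{eq:sorted} for the edge $uk$ and the vertex $a$, we get $b<u$, contrary to $r_b>l_b>r_u$.
Together with~\eqref{eq:split}, this shows that both $W_1$ and $W_2$ satisfy~(i).

Let $y$ be the largest right endpoint of an exposed vertex of $W_1$, or $y=p$ if there is no such vertex.
Then $p\le y\le q$.
Exposed intervals are pairwise disjoint, and every interval of $W_1$ starts before every interval of $W_2$.
So the exposed intervals of $W_1$ lie in $(p,y]$, and those of $W_2$ lie in $(y,q]$.
Hence the states $(k-1,s,r_u,p,y)$ and $(k-1,r_u,t,y,q)$ satisfy~(ii).
The first satisfies~(iii) through the edge $uk$, and the second inherits~(iii) from the current state.
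Both are therefore good, and option~(b) with the induction hypothesis gives the required bound.
\end{claimproof}

Claims~\ref{claim:sound} and~\ref{claim:complete} show that $f(\sigma_0)=\gamma'(G)$.
There are $O(n^5)$ states, each with $O(n^2)$ options.
At most one vertex has right endpoint $t$, so with a table of endpoints each option is tested in constant time.
The total running time is $O(n^7)$, and an optimal matching is recovered by tracing back the choices.
\end{proof}

\subsection*{Disclosure of Generative AI Use}
The results and the text of this paper were produced by an AI model (Claude, Anthropic).

\begingroup
\small
\begin{thebibliography}{99}

\bibitem{Baptiste} P.~Baptiste. Scheduling unit tasks to minimize the number of idle periods: a polynomial time algorithm for offline dynamic power management. In \emph{Proc. SODA}, 364--367, 2006.

\bibitem{BL76} K.~S. Booth and G.~S. Lueker. Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms. \emph{J. Comput. Syst. Sci.}, 13(3):335--379, 1976.

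\bibitem{BLS99} A.~Brandst\"adt, V.~B. Le, and J.~P. Spinrad. \emph{Graph Classes: A Survey}. SIAM, 1999.

\bibitem{CHS24} M.~Chudnovsky, S.~Hajebi, and S.~Spirkl. List-$k$-coloring $H$-free graphs for all $k>4$. \emph{Combinatorica}, 44, 2024.

\bibitem{DKM26} C.~Dallard, M.~Krbezlija, and M.~Milani\v{c}. Covering and domination at distance in $H$-free graphs. arXiv:2612.22606, 2026.

\bibitem{Dean} B.~C. Dean, S.~M. Hedetniemi, S.~T. Hedetniemi, J.~Lewis, and A.~A. McRae. Matchability and $k$-maximal matchings. \emph{Discret. Appl. Math.}, 159(1):15--22, 2011.

\bibitem{Edmonds} J.~Edmonds. Maximum matching and a polyhedron with 0,1-vertices. \emph{J. Res. Nat. Bur. Standards}, 69B:125--130, 1965.

\bibitem{EGW01} W.~Espelage, F.~Gurski, and E.~Wanke. How to solve NP-hard graph problems on clique-width bounded graphs in polynomial time. In \emph{Proc. WG}, LNCS 2204, 117--128, 2001.

\bibitem{Even} G.~Even, R.~Levi, D.~Rawitz, B.~Schieber, S.~Shahar, and M.~Sviridenko. Algorithms for capacitated rectangle stabbing and lot sizing with joint set-up costs. \emph{ACM Trans. Algorithms}, 4(3), 2008.

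\bibitem{Farber83} M.~Farber. Characterizations of strongly chordal graphs. \emph{Discret. Math.}, 43(2--3):173--189, 1983.

\bibitem{GLMN} E.~Galby, P.~T. Lima, A.~Munaro, and A.~Nikabadi. Maximum list $r$-colorable induced subgraphs in $kP_3$-free graphs. arXiv:2505.00412, 2025.

\bibitem{GJ79} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}. W.~H. Freeman, 1979.

\bibitem{Hanaka} T.~Hanaka. Edge Dominating Set is NP-complete on chordal graphs. arXiv:2611.37170, 2026.

\bibitem{HK93} J.~D. Horton and K.~Kilakos. Minimum edge dominating sets. \emph{SIAM J. Discret. Math.}, 6(3):375--387, 1993.

\bibitem{HC95} S.-F. Hwang and G.~J. Chang. The edge domination problem. \emph{Discuss. Math. Graph Theory}, 15(1):51--57, 1995.

\bibitem{JRS26} S.~Jana, S.~K. Roy, and R.~B. Sandeep. Hardness of vertex splitting: cographs, chordal graphs, and beyond. arXiv:2607.13517, 2026.

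\bibitem{KR03} D.~Kobler and U.~Rotics. Edge dominating set and colorings on graphs with fixed clique-width. \emph{Discret. Appl. Math.}, 126(2--3):197--221, 2003.

\bibitem{Lozin17} V.~Lozin. From matchings to independent sets. \emph{Discret. Appl. Math.}, 231:4--14, 2017.

\bibitem{LM12} V.~Lozin and R.~Mosca. Maximum regular induced subgraphs in $2P_3$-free graphs. \emph{Theor. Comput. Sci.}, 460:26--33, 2012.

\bibitem{Manlove} D.~F. Manlove. On the algorithmic complexity of twelve covering and independence parameters of graphs. \emph{Discret. Appl. Math.}, 91(1--3):155--175, 1999.

\bibitem{Milanic22} M.~Milani\v{c}. An open problem on edge domination in graphs. \emph{Indian J. Discret. Math.}, 8(1):43--46, 2022.

\bibitem{MJ89} A.~Moitra and R.~C. Johnson. A parallel algorithm for maximum matching on interval graphs. In \emph{Proc. ICPP}, 1989.

\bibitem{S95} A.~Srinivasan, K.~Madhukar, P.~Nagavamsi, C.~Pandu Rangan, and M.-S. Chang. Edge domination on bipartite permutation graphs and cotriangulated graphs. \emph{Inf. Process. Lett.}, 56(3):165--171, 1995.

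\bibitem{YG80} M.~Yannakakis and F.~Gavril. Edge dominating sets in graphs. \emph{SIAM J. Appl. Math.}, 38(3):364--372, 1980.

\end{thebibliography}
\endgroup
\end{document}
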